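# The smoothed growth factor of Gaussian elimination with complete pivoting

Claude

*Autonomous unpublished manuscript*

**Abstract.** The growth factor of Gaussian elimination with complete pivoting is $n^{\Theta(\log n)}$ in the worst case, by a classical bound of Wilkinson and a recent construction of Shah and Urschel. Sankar, Spielman and Teng asked how large it can be once an arbitrary matrix is perturbed by Gaussian noise of size $\sigma$. This paper determines the order of its logarithm for every $\sigma\le n^{-\delta}$:
$$\log\frac1\sigma\,\cdot\,\log\Big(1+\frac{(\log n)^2}{\log(1/\sigma)}\Big).$$
Thus polynomially small noise lowers the worst case to $n^{\Theta(\log\log n)}$, but does not make it polynomial. The lower bound holds on an entire ball of matrices, so it also answers the question of the same authors on zero-preserving perturbations of arbitrary matrices.

## 1. Introduction

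The numerical stability of Gaussian elimination is governed by the growth factor $\rho(A)$, the ratio of the largest entry met during the elimination to the largest entry of $A$. Among the classical pivoting rules, complete pivoting is the most cautious: each pivot is a largest remaining entry. Wilkinson [12] proved that $\rho(A)\le n^{O(\log n)}$ under this rule. Whether a polynomial bound holds remained open until Shah and Urschel [9] showed that the worst case is quasi-polynomial.

Large growth is hardly ever observed in practice. One possible explanation is that bad matrices do not survive a little noise. Sankar, Spielman and Teng [8] therefore studied $A=\bar A+\sigma\Xi$, where $\|\bar A\|\le1$ and $\Xi$ has independent standard Gaussian entries. They proved that, without pivoting, the growth is polynomial in $n/\sigma$ with high probability.

Pivoting makes the elimination order depend on the noise. For partial pivoting, Sankar [7] obtained the bound $(n/\sigma)^{O(\log n)}$, Huang and Tikhomirov [4] obtained a polynomial bound when $\bar A=0$, and Urschel [10] recently obtained $n^{O(1)}\sigma^{-O(\log\log n)}$ in general.

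Complete pivoting appears among the open problems of [8]; see also [2]. It is asked there how likely a perturbation of an arbitrary matrix is to have large growth, and whether large growth can survive zero-preserving perturbations. To our knowledge, Wilkinson's bound has remained the best upper bound for these questions, and no superpolynomial lower bound was known under polynomially small noise.

We give upper and lower bounds that agree up to a constant in the exponent, over the whole range from polynomially small noise to vanishing noise. The lower bound is the main contribution. It cannot come from a bad matrix with a stable pivot order, because for a fixed order the theorem of [8] gives growth polynomial in $n/\sigma$. In our matrices the algorithm chooses among nearly equal rows, and these choices measure the noise and then cancel it.

The method has a parallel in the treatment of spiked covariance matrices by Bai and Yao [1]. They isolate a few coordinates, eliminate the large remaining block by a Schur complement, and read the effect of the randomness from a small matrix of sesquilinear forms. We use a similar reduction in both directions, although their central limit theorem is not needed.

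Several ideas are borrowed. The union bound over recent pivots comes from [4, 7], and our upper bound parallels that of [10]. That pivoting can be made to compute goes back to Vavasis [11]. The measurements are Hotelling's weighing designs [3].

Section 2 fixes the notation and recalls Wilkinson's theorem. The main result, Theorem 3.1, is stated in Section 3. Sections 4 and 5 give examples and extensions, and Section 6 contains the proofs. They rely on an amplification theorem for completely pivoted matrices, established independently in Section 7.

## 2. Complete pivoting and worst-case growth

We write $\|M\|$ for the spectral norm and $|M|$ for the largest modulus of an entry. Coordinate vectors are $e_i$, and $v(i)$ is the $i$th coordinate of $v$. The letter $C$ denotes absolute constants. Arithmetic is exact.

If $X$ has an invertible leading block $X_{11}$ of order $s$, put
$$X/s=X_{22}-X_{21}X_{11}^{-1}X_{12},\qquad \Phi_s^{\mathrm T}=(-X_{21}X_{11}^{-1},\ I).$$
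Then $\Phi_s^{\mathrm T}X=(0,\ X/s)$.

Complete pivoting selects an entry of largest modulus, passes to its Schur complement, and repeats until no nonzero entry is left. If the pivots are $p_1,p_2,\dots$, then
$$\rho(A)=\max_k|p_k|/|p_1|.$$
An invertible matrix $X$ is *completely pivoted* (CP) if $|X/s|$ is attained at the top left entry of $X/s$ for every $s\ge0$.

The first $t$ steps give a factorization $X=L\,\mathrm{diag}(D,X/t)\,U$. Here $D$ is the diagonal matrix of the pivots. The matrices $L$ and $U^{\mathrm T}$ are unit lower triangular and agree with $I$ beyond column $t$. For a CP matrix, $|L|\le1$. For $s\le t$ we have $\|\Phi_s\|\le1+\|L\|\|L^{-1}\|$.

Wilkinson's theorem [12] states that the pivots of a CP matrix of order $h\ge2$ satisfy
$$\max_k\frac{|p_k|}{|p_1|}\le w(h):=\big(h\cdot2\cdot3^{1/2}\cdots h^{1/(h-1)}\big)^{1/2}\le e^{C(\log h)^2}.\tag{2.1}$$

## 3. Main results

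The theorem combines two propositions. Both concern a small Schur complement inside a large matrix.

### 3.1. A Schur complement made of random bilinear forms

Let $B_k$ be the submatrix of $A=\bar A+\sigma\Xi$ formed by the first $k$ pivot rows and columns. Separate its last $m$ rows and columns:
$$B_k=\begin{pmatrix}B&X\\Y&Z\end{pmatrix},\qquad \det B_k=\det B\,\det(Z-YB^{-1}X).$$
As in [1], the second factor involves only a small matrix of bilinear forms. For prescribed border indices, the borders are independent of the large block, and a normalization of this small matrix is conditionally Gaussian. This limits the number of large singular values, or spikes, of $B_k^{-1}$.

**Proposition 3.1.** *Let $\|\bar A\|\le1$, $0<\sigma\le1$, and let $n$ be large. With probability at least $1-n^{-2}$, we have $\|A\|\le n$ and, for all $0\le i\le n$ and $1\le k\le n$, the matrix $B_k$ has at most $9n^{2^{-i}}$ singular values below $(\sigma/n)^{28i}$.*

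### 3.2. Growth that survives every perturbation

Suppose that a matrix $X$ is replaced by $TX$, where $T^{-1}=I+\Delta$. By Lemma 6.2 below,
$$(TX)/t=\Big[I+\Phi_t^{\mathrm T}\Delta\binom0I\Big]^{-1}(X/t).\tag{3.1}$$
The later steps therefore see the noise only through a small matrix of bilinear forms. Large growth comes with large $\Phi_t$, so these forms would eventually destroy the example. We let the choice of pivot rows cancel them, after which the growth can be repeated.

**Proposition 3.2.** *There are absolute constants $C_0\ge2$, $c_0>0$ and $G_0$ with the following property. Let $G=e^b\ge G_0$, and let the integer $k\ge1$ satisfy*
$$C_0^k\sqrt b\le c_0\min(b,\log n).\tag{3.2}$$
*Then there is an $n\times n$ matrix $\bar A$ with $\|\bar A\|=1$ such that $\rho(\bar A+P)\ge G^k/10$ whenever $|P|\le G^{-50000}$, however ties are broken.*

### 3.3. The smoothed growth factor

Define
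$$\psi(n,\sigma)=\log\frac1\sigma\,\cdot\,\log\Big(1+\frac{(\log n)^2}{\log(1/\sigma)}\Big).$$

**Theorem 3.1.** *For each $\delta\in(0,1]$ there are $c_\delta,C_\delta>0$ and $n_\delta$ such that the following hold for $n\ge n_\delta$ and $0<\sigma\le n^{-\delta}$.*

(i) *For every $n\times n$ matrix $\bar A$ with $\|\bar A\|\le1$,*
$$\mathbb P\{\log\rho(\bar A+\sigma\Xi)\le C_\delta\psi(n,\sigma)\}\ge1-1/n.$$

(ii) *There is an $n\times n$ matrix $\bar A$ with $\|\bar A\|=1$ such that*
$$\log\rho(\bar A+P)\ge c_\delta\psi(n,\sigma)\quad\text{for every }P\text{ with }|P|\le\sqrt\sigma.$$
*In particular, this holds for $P=\sigma\Xi$ with probability at least $1-1/n$.*

## 4. Examples

By the smoothed growth factor we mean the largest median of $\rho(\bar A+\sigma\Xi)$ over $\|\bar A\|\le1$.

- If $\sigma=n^{-a}$ with $a>0$ fixed, it is $n^{\Theta(\log\log n)}$. Hence no polynomial in $n$ and $1/\sigma$ bounds it.
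- If $\sigma=\exp(-(\log n)^a)$ with $1<a<2$, it is $(1/\sigma)^{\Theta(\log\log n)}$.
- Within the range of the theorem, it has the worst-case order $n^{\Theta(\log n)}$ exactly when $\log(1/\sigma)$ is at least of order $(\log n)^2$.

## 5. Some extensions

Part (ii) of the theorem assumes nothing about the law of $P$. It applies to discrete noise, to dependent noise, and to Gaussian noise restricted to any set of entries. In particular, zero-preserving perturbations of polynomially small size can have superpolynomial growth under complete pivoting. This answers the corresponding question of [8] for arbitrary matrices.

Until the growth is reached, the largest entries of our matrices always lie in the leftmost remaining column. Rook pivoting started from that column therefore makes choices allowed by complete pivoting, and part (ii) holds for it too.

We do not determine the best constants in the exponent, and the theorem does not cover $\sigma=n^{-o(1)}$.

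## 6. Proofs of the main results

### 6.1. Two preliminary lemmas

**Lemma 6.1.** *Let $Z$ be a $p\times q$ matrix, $p\le q\le n$, with independent Gaussian entries of variance $\sigma^2$ and arbitrary means. For $1\le i\le p$, the probability that $Z$ has at least $i$ singular values not exceeding $a=\sigma n^{-12}$ is at most $n^{-10i(q-p+i)}$.*

**Proof.** On this event, $\|Z^{\mathrm T}x\|\le a\|x\|$ on an $i$-dimensional subspace. By selecting a minor of maximal modulus, we find a basis of this subspace that is the identity on some set $S$ of $i$ coordinates and has all entries bounded by one. Each row of $Z$ indexed by $S$ is then within $a\sqrt n$ of the span of the rows outside $S$.

Given the latter rows, these $i$ events are independent, and each has probability at most $(a\sqrt n/\sigma)^{q-p+i}$. There are at most $n^i$ sets $S$. □

From now on, rows already used as pivots are kept as zero rows.

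**Lemma 6.2.** *Let $X,T$ be invertible of order $m$, with $X/s$ defined, and let $Y$ have $m$ columns. Eliminate the first $s$ columns of $YTX$ using nonzero pivots. Suppose that the common kernel of the corresponding rows of $Y$ is the range of $J=\binom WI$. Then the resulting matrix is*
$$YJ\,T_s\,(X/s),\qquad\text{where}\quad T_s^{-1}=\Phi_s^{\mathrm T}T^{-1}J.$$

**Proof.** Column $j>s$ becomes $Yv$, where $v=TX(e_j+c)$, $c\in\mathrm{span}(e_1,\dots,e_s)$, and the pivot rows annihilate $v$. Thus $v=Jv'$, and $\Phi_s^{\mathrm T}T^{-1}Jv'=\Phi_s^{\mathrm T}Xe_j$ is the corresponding column of $X/s$. Since $X/s$ is invertible, so is $\Phi_s^{\mathrm T}T^{-1}J$. □

### 6.2. Proof of Proposition 3.1

Almost surely there are no ties and all square submatrices of $A$ are invertible. The event $\|A\|\le n$ fails with exponentially small probability. We assume it in the deterministic estimates below.

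Let $\mathcal E(j,\varepsilon)$ be the event that every $B_k$ has at most $j$ singular values below $\varepsilon$. For $j\ge1$ and $\varepsilon\le1$, put $m=2j$ and $j'=\lceil\sqrt m\,\rceil$. We claim that, outside an event of probability at most $3n^{-5}$,
$$\mathcal E(j,\varepsilon)\ \Longrightarrow\ \mathcal E\big(j',\varepsilon(\sigma/n)^{28}\big).\tag{6.1}$$

For $k<m$, apply Lemma 6.1 with $i=j'$ to all square submatrices of order $k\ge j'$. The total failure probability is at most $n^{1+2m-10m}$.

For $k\ge m$, fix $m$ rows and $m$ columns. Delete them, run $k-m$ steps on the remaining matrix, and call its pivot block $B$. If the deleted indices are those of the actual pivots $k-m+1,\dots,k$, the deletion does not change the earlier pivots, so $B=B_{k-m}$.

Given the remaining matrix, the borders $X,Y,Z$ of $B$ along the deleted indices have independent Gaussian entries. Suppose that $B$ has at most $j$ singular values below $\varepsilon$, and let $V$ collect the associated left singular vectors. The columns of
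$$N=\binom{-B^{-1}X}{I}\big(I+X^{\mathrm T}B^{-\mathrm T}B^{-1}X\big)^{-1/2}$$
are an orthonormal basis of the kernel of $(B,X)$. Both $V^{\mathrm T}X$ and the normalized Schur complement $(Y,Z)N$ conditionally have independent Gaussian entries of variance $\sigma^2$. By Lemma 6.1, except with probability $2n^{-5m}$,

- all singular values of $V^{\mathrm T}X$ exceed $a$;
- fewer than $j'$ singular values of $(Y,Z)N$ are at most $a$.

We take the union over $k$ and the at most $n^{2m}$ deletions.

Split a unit vector as $x=x_1+x_2$, with $x_1$ in the range of $V$ and $x_2$ orthogonal to it. Then
$$\|x^{\mathrm T}B\|\ge\varepsilon\|x_2\|,\qquad \|x^{\mathrm T}X\|\ge a\|x_1\|-n\|x_2\|.$$
Distinguishing whether $\|x_2\|\ge a/(4n)$ shows that all singular values of $(B,X)$ are at least $\varepsilon_1=\varepsilon a/(4n)$.

Next let $v=v_1+v_2$ be a unit vector, where $v_2$ is orthogonal to the kernel of $(B,X)$, and $v_1$ lies in the part of that kernel corresponding to singular values of $(Y,Z)N$ above $a$. Then
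$$\|(B,X)v\|\ge\varepsilon_1\|v_2\|,\qquad \|(Y,Z)v\|\ge a\|v_1\|-n\|v_2\|.$$
Hence $\|B_kv\|\ge\varepsilon(a/4n)^2\ge\varepsilon(\sigma/n)^{28}$ for the unit vectors of a subspace of codimension less than $j'$. This proves (6.1).

The event $\mathcal E(n,1)$ always holds, and $j'\le3\sqrt j$. Iterating (6.1) proves the proposition. □

### 6.3. Proof of Proposition 3.2

The matrix consists of $k$ stages, each of which multiplies the entries by at least $G$. The constants $C$ below do not depend on $c_0$.

**Step 1: the matrix of one stage.** Let $X'$ be CP of order $d$ with $|X'|\le1$. Theorem 7.1 provides a CP matrix $\widehat X$ whose Schur complement of order $d$ is $gX'$, with $g\ge G$. Call its last $d$ indices the *outputs*, and denote their coordinate vectors by $o_1,\dots,o_d$.

Let $K$ be the least power of two with $K\ge\max(16,d,e^{\sqrt b})$. Let $h$ be the least integer with $K^{h/2}\ge G$, so that $h\le2\sqrt b+1$.

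For each $a\le d$, form a tree of blocks of indices. The root is the output block and has rank $h$. A block of rank $j$ has $j$ children, of ranks $0,\dots,j-1$, and each child consists of $K$ new indices. The tree has $2^h$ blocks. The new indices are called *sensors*. They are ordered depth first, with children taken in increasing rank and each block placed after its descendants.

For a block $S$, let $H_S$ consist of the first $\#S$ columns of a Hadamard matrix of order $K$. Thus $H_S^{\mathrm T}H_S=KI$. For a sensor $s$ in a child of $S$, put
$$u_s=e_s-\sum_{i\in S}H_S(s,i)e_i.$$
For each sensor $s'$ in a child of the root of tree $a$, create one more index $s$, called a *corrector*, and put $u_s=e_s-o_a$.

List the sensors, then the correctors, then the indices of $\widehat X$. The stage matrix is
$$X=\begin{pmatrix}L_0&0\\L_1&\widehat X\end{pmatrix},$$
whose left columns are the $u_s$. Write $m=t+d$ for its order. Since $L_0$ is unit lower triangular, eliminating these columns leaves the remaining entries unchanged. So $X$ is CP, $|X|=1$, its first $t$ pivots have modulus at least $3/4$, and $X/t=gX'$.

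Let $L$ be the lower factor for these $t$ steps. Write $u_s=Le_s$ for all $s\le t$, which agrees with the above. Write $\Phi=\Phi_t=(\varphi_1,\dots,\varphi_d)$.

Up to sign, the nonzero sensor blocks of $L_0^{-1}$ and $L_1L_0^{-1}$ are products of at most $h$ matrices $H_S^{\mathrm T}$. Both matrices therefore have norm at most $mK^{h/2}\le m^2G$. Block inversion and Theorem 7.1 give
$$m\le(de^{\sqrt b})^C,\quad\|L^{-1}\|\le m^CG^{201},\quad\|\Phi\|\le m^CG,\quad\|X^{-1}\|\le m^C(G+\|X'^{-1}\|).\tag{6.2}$$

**Step 2: the parameters.** Put $X_k=(1)$, and let $X_\ell$ be the stage matrix built from $X_{\ell+1}$. Denote its order by $m_\ell$, and identify its indices with the last $m_\ell$ indices of $X_0$.

For $C_0$ large, (6.2) gives $\sum_\ell\log m_\ell\le C_0^k\sqrt b$. By (3.2), we can choose $c_0$ so small that $5m_0^2\le n$ and $\prod_\ell m_\ell^C\le G$ for each of the finitely many constants $C$ in this proof. In particular $2^k\le G$ and $\|X_0^{-1}\|\le G^2$.

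Put $\Gamma=G^{210}$. In every stage, $\Gamma$ bounds $m$, $\|L\|$, $m\|L^{-1}\|$ and all $\|\Phi_s\|$ with $s\le t$. Define
$$\varepsilon_0=\Gamma^{-61},\qquad\varepsilon_{\ell+1}=m_\ell^{C_1}\varepsilon_\ell,$$
where $C_1$ is a large absolute constant. Then $\Gamma^{-61}\le\varepsilon_\ell\le\Gamma^{-60}$. Within a stage we omit the subscript $\ell$.

**Step 3: an estimation scheme.** Put
$$\delta_0=\varepsilon\max(\|\Phi\|,K^{(h+1)/2}),\qquad \delta_j=(2/\sqrt K)^j\delta_0.$$
Then $\delta_h\le m^C\varepsilon$. Give a sensor $s$ of rank $j$ the grid
$$\mathcal X_s=(\delta_j/\sqrt K)\{-2K,\dots,2K\}.$$
Give a corrector the grid of its sensor. Every grid lies in $[-\varepsilon\Gamma,\varepsilon\Gamma]$ and has spacing at least $4\varepsilon$.

Let $\eta_1,\dots,\eta_d\in\mathbb R^m$ have norms at most $\delta_0$. We successively choose numbers $x_s\in\mathcal X_s$ close to targets $\theta_s$, in the sense that
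$$|x_s-\theta_s|\le\operatorname{dist}(\theta_s,\mathcal X_s)+\varepsilon.\tag{6.3}$$

In tree $a$, write $\eta=\eta_a$, and keep for each block $S$ an estimate $\hat\eta_S$ of the restriction $\eta_S$. It is initially zero. When a child $S'$ of $S$ is reached, its targets are
$$\theta_{S'}=(\eta_{S'}-\hat\eta_{S'})-H_S(\eta_S-\hat\eta_S).$$
After $x_{S'}$ has been chosen, replace $\hat\eta_S$ by $\hat\eta_S-K^{-1}H_S^{\mathrm T}x_{S'}$. The target of a sensor thus has the form
$$\theta_s=\langle\eta_a,u_s\rangle+\sum_{i<s}a_{si}x_i,\tag{6.4}$$
with fixed coefficients $|a_{si}|\le1$. The target of the corrector of $s'$ is $x_{s'}$, so (6.3) forces the corrector to copy this value exactly.

After its children of ranks below $j$ have been treated, a block satisfies $\|\eta_S-\hat\eta_S\|\le\delta_j$. To prove this by induction, let $S'$ be the child of rank $j$. Both current errors are at most $\delta_j$, so the targets lie within the range of the grid. Therefore $\|x_{S'}-\theta_{S'}\|\le\delta_j$. The new error in $S$ is
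$$K^{-1}H_S^{\mathrm T}\big[(\eta_{S'}-\hat\eta_{S'})+(x_{S'}-\theta_{S'})\big],$$
whose norm is at most $2\delta_j/\sqrt K=\delta_{j+1}$.

For the corrector $s$ of $s'$, let $c_s$ be $-K^{-1}$ times row $s'$ of $H_{\rm root}$, regarded as a vector on the outputs. Then $\|c_s\|\le1$, and the estimate at the root reads
$$\Big\|\eta_a|_{\rm out}-\sum_{s\text{ corrector of tree }a}x_sc_s\Big\|\le m^C\varepsilon.\tag{6.5}$$

**Step 4: the rows that carry out the scheme.** Put $\alpha=\Gamma^{-6}$ and $\beta=\Gamma^{-12}$. For a sensor $s$, let $z_s=L^{-\mathrm T}\sum_{s<j\le t}e_j$. Then $\|z_s\|\le\Gamma$, $\langle z_s,u_s\rangle=0$, and $\langle z_s,u_j\rangle=1$ for $s<j\le t$.

For indices of tree $a$, define
$$\begin{aligned}
\alpha_s&=\alpha,& w_s&=-\varphi_a+\alpha z_s-\beta^{-1}\sum_{i<s}a_{si}e_i&&\text{if $s$ is a sensor},\\
\alpha_s&=\alpha^{-1},& w_s&=-\beta^{-1}e_{s'}+\alpha\big(c_s-\langle c_s,u_s\rangle e_s\big)&&\text{if $s$ is the corrector of $s'$}.
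\end{aligned}$$
The *table* of $s$ consists of the vectors
$$y_{s,x}=(1-\alpha_sx^2/2)e_s+\alpha_sxw_s,\qquad x\in\mathcal X_s.$$
Every other index $s\le t$, and also the last index of $X_0$, has the table $\{e_s\}$; for these we put $x_s=0$.

If $u(s)=1$, then
$$\langle y_{s,x},u\rangle=1+\tfrac12\alpha_s\langle w_s,u\rangle^2-\tfrac12\alpha_s\big(x-\langle w_s,u\rangle\big)^2.\tag{6.6}$$
Maximizing over a table therefore rounds $\langle w_s,u\rangle$ to the grid.

We can also write
$$y_{s,x}=e_s+xf_s+r_{s,x},\tag{6.7}$$
where $r_{s,x}$ is supported on the indices up to $s$ and has $\ell^1$ norm $O(\varepsilon\Gamma^{19})$. Here $f_s=-\alpha\varphi_a+\beta z_s$ for a sensor, $f_s=c_s$ for a corrector, and $f_s=0$ otherwise. Thus $\|f_s\|\le1$, and every vector of table $s$ is within $\Gamma^{-40}$ of $e_s$.

Extend the table vectors of all stages by initial zeros to $\mathbb R^{m_0}$. There are at most $5m_0^2$ of them. Together with zero rows they form an $n\times m_0$ matrix $Y$.

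In the $n\times n$ matrix $(YX_0,\,0)$, multiply column $i$ and all rows of table $i$ by the weight $1-i/(2m_0)$, for $1\le i\le m_0$. Call the result $A_0$, and put $\bar A=A_0/\|A_0\|$. Since $\|A_0\|\le G$, it suffices to treat $A_0+P$ with $|P|\le\Gamma^{-200}$.

Diagonal scaling commutes with elimination. We therefore divide out the weights and use them only when comparing candidate pivots.

**Step 5: the induction hypothesis.** We show that, at the start of stage $\ell$, the current matrix is
$$\kappa\,(\widetilde YTX_\ell,\ E),\qquad\kappa\ge G^\ell,$$
where

(a) $\Delta=T^{-1}-I$ satisfies $\|\Delta\|\le\varepsilon_\ell$;

(b) the rows of $\widetilde Y$ from tables not yet used are within $2^\ell\Gamma^{-195}$ of their prescribed values, and the other rows have norm at most $2^{\ell+2}\Gamma^{-40}$;

(c) $|E|\le\Gamma^{-100}\varepsilon_\ell$.

For $\ell=0$, take $T=I$. The perturbation of the first $m_0$ columns is absorbed into $\widetilde Y$ by means of $\|X_0^{-1}\|\le G^2$.

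Assume (a)–(c) at some stage, and put $\eta_a=\Delta^{\mathrm T}\varphi_a$, so that $\|\eta_a\|\le\delta_0$. The errors in the unused table rows are at most $\varepsilon^3$. We prove by induction on $s\le t$ that pivot $s$ lies in column $s$ and table $s$. For sensors and correctors, we prove also that its label $x_s$ satisfies (6.3).

**Step 6: location of the next pivot.** Suppose that $s$ steps have been made as claimed, and let $v$ be annihilated by their pivot rows in $\widetilde Y$. Put $\mu=\max_{i\le s}|v(i)|$. By (6.7),
$$v(i)=-x_i\langle f_i,v\rangle+O(\varepsilon\Gamma^{19}\mu+\varepsilon^3\|v\|),\qquad i\le s.$$
It follows that $\mu\le2\varepsilon\Gamma\|v\|$, and then that
$$v(i)=-x_i\langle f_i,v\rangle+O(\varepsilon^2\Gamma^{20})\|v\|,\qquad i\le s.\tag{6.8}$$
The common kernel is therefore the range of some $J_s=\binom{W_s}I$ with $\|W_s\|\le\varepsilon\Gamma^2$. By Lemma 6.2, $\widetilde YTX$ has become
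$$\widetilde YJ_sT_s(X/s),\qquad T_s=I+O(\varepsilon\Gamma^3).\tag{6.9}$$
Up to entrywise errors $O(\Gamma^{-38})|X/s|$, a row from table $i>s$ equals the row of $X/s$ with index $i$, and every other row vanishes.

It remains to control the columns of $E$. Let $L_{[s]}$ consist of the first $s$ columns of $L$, and let $Y_{[s]}$ consist of the pivot rows of $\widetilde Y$. From the row corresponding to $y$, elimination subtracts a combination of the pivot rows with coefficient vector
$$y^{\mathrm T}TL_{[s]}\big(Y_{[s]}TL_{[s]}\big)^{-1}.$$
Here $Y_{[s]}=(I,0)+O(\Gamma^{-39})$, and $y$ is within $\Gamma^{-39}$ of zero or of a coordinate vector. Since $\|L\|,\|L^{-1}\|\le\Gamma$, the coefficient vector is within $o(1)$ of zero, of a coordinate vector, or of a row of $X_{21}X_{11}^{-1}$. Hence the entries in these columns are at most
$$3\sqrt m\,\|\Phi_s\|\,|E|.\tag{6.10}$$

For $s<t$, this is negligible compared with $|X/s|\ge3/4$. The matrix $X$ is CP, and consecutive weights have ratio at most $1-1/(2m_0)\le1-1/\Gamma$. So the next pivot lies in column $s+1$ and table $s+1$.

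**Step 7: the choice inside a table.** By (6.9), the pivot column at step $s$ is a multiple of $\widetilde Yu$, where
$$u(s)=1,\qquad u=u_s+O(\varepsilon\Gamma^4).$$
The earlier pivot rows annihilate $u$. Moreover, $T^{-1}u$ is a combination of the first $s$ columns of $X$, so $\Phi^{\mathrm T}(I+\Delta)u=0$. For every $a$, this gives
$$-\langle\varphi_a,u\rangle=\langle\eta_a,u\rangle=\langle\eta_a,u_s\rangle+O(\varepsilon^2\Gamma^5).\tag{6.11}$$

For an earlier sensor $i$, we have $\langle z_i,u\rangle=1+O(\varepsilon\Gamma^5)$. Thus (6.8) and (6.11) give
$$u(i)=-\beta x_i+O(\varepsilon^2\Gamma^{21}).\tag{6.12}$$
In other words, the eliminated coordinates of $u$ record the earlier choices.

The terms of $w_s$ carrying the factor $\alpha$ are orthogonal to $u_s$, so they contribute $O(\varepsilon/\Gamma)$ to $\langle w_s,u\rangle$. Together with (6.4), (6.11) and (6.12), this shows that
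$$\langle w_s,u\rangle=\theta_s+O(\varepsilon/\Gamma)$$
for both sensors and correctors.

The entries of $\widetilde Yu$ in table $s$ are close to $1$, have the same weight, and differ from (6.6) by $O(\varepsilon^3\Gamma)$. Since $\alpha_s\ge\Gamma^{-6}$, any maximizing label satisfies
$$|x_s-\langle w_s,u\rangle|\le\operatorname{dist}(\langle w_s,u\rangle,\mathcal X_s)+O(\varepsilon^{3/2}\Gamma^{7/2}).$$
This implies (6.3) and completes the induction on $s$.

**Step 8: the end of a stage.** After $t$ steps the matrix is $\kappa g\,(\widetilde YJ_tT_tX',\ E')$. If $\Phi_{\rm top}$ denotes the first $t$ rows of $\Phi$, then
$$T_t^{-1}-I=\Phi^{\mathrm T}\Delta\binom0I+\Phi_{\rm top}^{\mathrm T}W_t+O(\varepsilon^2\Gamma^3).$$
The first term is the matrix of forms in (3.1). Its row $a$ is $\eta_a|_{\rm out}$.

By (6.8), row $s$ of $W_t$ is $-x_sc_s^{\mathrm T}+O(\varepsilon\Gamma^{-4})$ for a corrector, and is $O(\varepsilon\Gamma^{-4})$ otherwise. For a corrector $s$, the relation $\langle\varphi_a,u_s\rangle=0$ shows that $\varphi_a(s)$ is $1$ if $s$ belongs to tree $a$, and $0$ otherwise. Row $a$ of $T_t^{-1}-I$ is consequently
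$$\eta_a|_{\rm out}-\sum_{s\text{ corrector of tree }a}x_sc_s+O(\varepsilon).$$
By (6.5), $\|T_t^{-1}-I\|\le m^{C_1}\varepsilon$. This is (a) for the next stage.

Property (b) follows from $\|J_t\|\le2$ and $\|W_t\|\le\varepsilon\Gamma^2$, because the later table vectors are supported on the outputs. Property (c) follows from (6.10), $\|\Phi\|\le m^CG$ and $g\ge G$.

After $k$ stages, the entry in the last table and in column $m_0$ is $\kappa(1+o(1))$, with $\kappa\ge G^k$. Its weight is $1/4$, while $|A_0+P|\le2$. Hence $\rho\ge G^k/10$. □

### 6.4. Proof of Theorem 3.1

Write $\lambda=\log n$ and $\tau=\log(1/\sigma)\ge\delta\lambda$. Then $\psi=f(\tau)$, where $f(x)=x\log(1+\lambda^2/x)$ is increasing, concave, and bounded by $\lambda^2$.

(i) If $\tau\ge\lambda^2$, then $\psi\ge\lambda^2\log2$, and (2.1) suffices. Otherwise, apply Proposition 3.1 with $i=\lceil\log_2(1+\lambda/\sqrt\tau)\rceil$, and put $j=\lceil9n^{2^{-i}}\rceil$. Then $\log j\le\sqrt\tau+3$. Every Schur complement of $A$ met by the algorithm is a matrix of rank at most $j$ plus a matrix of norm at most
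$$R=2n^2(n/\sigma)^{28i}.$$

Let $p^*=|p_k|$ be the largest modulus of a pivot. If $k\le2j$, then $\rho\le w(2j)$.

If $k>2j$, consider the Schur complement after $k-2j$ steps, restricted to the next $2j$ pivot rows and columns. Its singular values are at most $2jp^*$, and $j$ of them are at most $R$. Its determinant is, up to sign, the product of those $2j$ pivots. So one of them has modulus at most $(2jp^*R)^{1/2}$.

Apply (2.1) to the CP block running from that pivot to pivot $k$. We get $p^*\le w(2j)(2jp^*R)^{1/2}$, that is,
$$p^*\le2j\,w(2j)^2R.$$
Finally, $|A|\ge\sigma/n$ except with probability at most $n^{-n^2}$. Therefore
$$\log\rho\le C\tau+C(i+1)(\tau+\lambda)\le C_\delta\psi.$$

(ii) Take $b=\min(10^{-5}\tau,\,c_1\lambda^2)$, where $c_1>0$ is small and depends on $\delta$. For large $n$ we have $b\ge\delta'\lambda$, where $\delta'=10^{-5}\delta$.

Let $k$ be the largest integer with $C_0^k\le c_0\delta'\lambda/\sqrt b$. Then (3.2) holds. If $c_1$ is small enough, then $k\ge1$ and $k\ge c\log(1+\lambda^2/b)$ for some $c>0$.

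Since $e^{-50000b}\ge\sqrt\sigma$, Proposition 3.2 gives
$$\log\rho(\bar A+P)\ge cf(b)-\log10\ge c_\delta f(\tau)$$
for all $|P|\le\sqrt\sigma$. The Gaussian statement follows because $|\Xi|\le n^{\delta/2}$ with probability at least $1-1/n$. □

## 7. A well-conditioned amplifier for complete pivoting

This section does not depend on Sections 3–6. The existence of quasi-polynomial growth, which the next theorem implies, is due to Shah and Urschel [9]. We need in addition an arbitrary prescribed Schur complement and the bounds (7.1), so we give a complete construction.

**Theorem 7.1.** *Let $G=e^b$ with $b\ge1$, and let $X'$ be CP of order $d$ with $|X'|\le1$. There is a CP matrix $X$ of order $m=t+d\le(de^{\sqrt b})^C$ such that $|X|=1$ and $X/t=gX'$, where $G\le g\le mG$. Its first $t$ pivots have modulus at least $3/4$, and*
$$\|L^{-1}\|\le g^{200},\qquad\|\Phi_t\|\le m^Cg,\qquad\|X^{-1}\|\le m^C\big(1+\|X'^{-1}\|/g\big).\tag{7.1}$$

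The theorem is obtained by iterating the following lemma, whose proof is given in Section 7.2.

**Lemma 7.1.** *Let $N$ be large, and let $M$ be CP of order $N$ with $|M|\le1$ and $\|M\|\le N^{0.45}$. From a singular value decomposition $M=O_1\Sigma O_2$, put $F_0=O_1\Sigma^{1/2}$ and $R_0=\Sigma^{1/2}O_2$. There is a CP matrix*
$$M^+=\begin{pmatrix}B&V_1R_0\\F_0V_2&0\end{pmatrix}$$
*of order between $2N$ and $3N$, with $|M^+|=1$ and $\|M^+\|\le N^{0.45}$, such that:*

- *the Schur complement of $B$ is $\gamma M$, where $N^{0.01}\le\gamma\le N^{0.02}$;*
- *the pivots of $B$ have modulus at least $3/4$, and $\|V_1\|,\|V_2\|\le2\gamma$;*
- *the triangular factors of $M^+$ for the elimination of $B$ satisfy $\|L^{-1}\|,\|U^{-1}\|\le N^2$.*

### 7.1. Proof of Theorem 7.1

Start from $I\oplus X'$ of order $N_0=\max(d^3,N_*)$, where $N_*$ is a large absolute constant. Its norm is at most $d\le N_0^{0.45}$. Apply Lemma 7.1 until the product $g$ of the gains first reaches $G$.

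The order at least doubles and at most triples each time. Hence $O(\sqrt b)$ applications suffice, which gives the bounds on $m$ and $g$. The lower factors multiply, and $N^2\le\gamma^{200}$, so $\|L^{-1}\|\le g^{200}$.

In one application, $\|B^{-1}\|$, $\|B^{-1}V_1\|$ and $\|V_2B^{-1}\|$ are at most $N^5$. We have
$$(M^+)^{-1}=(B^{-1}\oplus0)+\gamma^{-1}\binom{-B^{-1}V_1R_0}{I}M^{-1}\big(-F_0V_2B^{-1},\ I\big).$$
Now $R_0M^{-1}F_0=I$ and $\|R_0M^{-1}\|=\|M^{-1}F_0\|=\|M^{-1}\|^{1/2}$. Therefore
$$\|(M^+)^{-1}\|\le3N^{10}+2\|M^{-1}\|/\gamma.$$
There are at most $\log_2m$ applications, so iteration gives the last bound of (7.1).

For the middle bound, let $g_1$ be the gain accumulated in the current matrix $M$. Let $\varphi$ be a column of its matrix $\Phi$ for the elimination down to $g_1X'$. Then $\|\varphi^{\mathrm T}M\|\le g_1\sqrt d$.

The corresponding column for $M^+$ is given by $\varphi_+^{\mathrm T}=\varphi^{\mathrm T}(-F_0V_2B^{-1},I)$. By the Cauchy–Schwarz inequality, $\|\varphi^{\mathrm T}F_0\|^2\le\|\varphi\|\|\varphi^{\mathrm T}M\|$. Hence
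$$\|\varphi_+\|\le\|\varphi\|+m^5\big(\|\varphi\|g_1\sqrt d\big)^{1/2}.$$
Since $\gamma\ge2$, the bound $\|\varphi\|\le m^{10}\sqrt d\,g_1$ passes from one application to the next. It holds at the start, and this completes the proof. □

### 7.2. Proof of Lemma 7.1

**A rotation.** Let $F$ be $q\times r$ and $R$ be $r\times q$, with $2\le r\le q$. Suppose that the rows of $F$ and the columns of $R$ have norm at most $\kappa$. Let $P_s$ be the projection on the first $s$ coordinates, and put $\omega=C\sqrt{(\log q)/r}$. There is an orthogonal matrix $Q$ such that
$$|FQ|,\ |Q^{\mathrm T}R|\le\kappa\omega,\qquad \big|FQP_sQ^{\mathrm T}R-\tfrac srFR\big|\le\kappa^2\omega\quad(0\le s\le r).\tag{7.2}$$

Indeed, take $Q$ Haar distributed. On the unit sphere of $\mathbb R^r$, the functions $u(i)$ and $\|P_su\|^2$ are 2-Lipschitz, with means $0$ and $s/r$. By Lévy's inequality [6], each deviates from its mean by more than $x$ with probability at most $Ce^{-rx^2/C}$. Polarization and a union bound over $O(q^3)$ events give (7.2).

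**An extension.** Let $S=Z+FR$ be CP with $|S|,|Z|\le1$, and assume $\kappa\omega\le1$ and $\kappa^2\omega\le1/3$. The *extension* of $S$ is
$$\begin{pmatrix}I_r&Q^{\mathrm T}R\\-\frac34FQ&\frac34Z\end{pmatrix}.\tag{7.3}$$
After $s\le r$ steps, its lower right block is $\frac34(Z+FQP_sQ^{\mathrm T}R)$, and the other remaining entries are unchanged. The matrix $Z+\frac srFR$ is a convex combination of $Z$ and $S$. By (7.2), all entries therefore stay bounded by one. So the extension is CP, and its Schur complement after $r$ steps is $\frac34S$.

**The construction.** Say that a matrix has *type* $(k,\zeta)$ if it equals $(I_k\oplus0)+Z$, where $Z$ vanishes on the leading $k\times k$ block and $|Z|\le\zeta$.

First extend $M=F_0R_0$, with $Z=0$, $r=N$ and $\kappa=N^{0.225}$. The result $M_1$ has type $(N,N^{-1/4})$.

Next we shrink the identity block by a Johnson–Lindenstrauss projection [5]. Put $r=\lceil N^{0.8}\rceil$. Applying (7.2) to the pair $I_N,I_N$, and keeping $r$ rescaled columns of $Q$, gives an $N\times r$ matrix $W$ with
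$$\|W\|^2=N/r,\qquad|WW^{\mathrm T}-I|\le N^{-1/4}.$$
Extend $M_1$ with $F=\binom W0$, $R=F^{\mathrm T}$ and $\kappa=2$. The result $M_2$ has type $(r,N^{-1/4})$ and norm $O(N^{0.225})$.

Now let $S=(I_k\oplus0)+Z$ be CP of type $(k,\zeta)$, with $r\le k\le2r$ and $N^{-1/4}\le\zeta\le1/2$. Let $v$ be the indicator vector of the first $k$ coordinates, and let $\Pi=(I_k,0)$. The bordered matrix
$$S^\flat=\begin{pmatrix}1&v^{\mathrm T}\\-v&2S-vv^{\mathrm T}\end{pmatrix}$$
has entries bounded by one, and $S^\flat/1=2S$. So it is CP. Moreover,
$$S^\flat=(0\oplus2Z)+FR,\qquad F=\begin{pmatrix}1&0\\-v&2\Pi^{\mathrm T}\end{pmatrix},\qquad R=\begin{pmatrix}1&v^{\mathrm T}\\0&\Pi\end{pmatrix}.$$
Extend $S^\flat$ with these factors and $\kappa=3$. The result has type $(k+1,\frac32\zeta)$, and its Schur complement after $k+2$ steps is $\frac32S$. Call this operation a *round*.

Apply $p=\lfloor0.02\log N/\log\frac32\rfloor$ rounds to $M_2$, and call the result $M^+$. The gain is $\gamma=(\frac34)^2(\frac32)^p$, and the order is $2N+O(r\log N)$. All new pivots have modulus at least $3/4$.

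A round replaces $\|Z\|$ by at most $\frac32\|Z\|+C\sqrt r$. Hence $\|M^+\|=O(N^{0.42})$. The last $N$ rows and columns of $M_1$ are only rescaled and padded with zeros, which gives the asserted block form and the bounds on $V_1,V_2$.

**The triangular factors.** If $\Lambda$ is the inverse lower factor of a matrix, then that of its extension is
$$\begin{pmatrix}I&0\\\frac34\Lambda FQ&\Lambda\end{pmatrix}.$$
For $M_2$, the inverse lower factor therefore has norm $O(N^{0.325})$.

In a round, let $\Lambda$ belong to $S$. The inverse lower factor of $S^\flat$ satisfies
$$\Lambda^\flat=\begin{pmatrix}1&0\\\Lambda v&\Lambda\end{pmatrix},\qquad\Lambda^\flat F=\begin{pmatrix}1&0\\0&2\Lambda\Pi^{\mathrm T}\end{pmatrix}.$$
Thus a round replaces $\nu=\|\Lambda\Pi^{\mathrm T}\|$ by at most $1+\frac32\nu$, and $\nu=O(N^{0.345})$ throughout.

Each new column has norm at most $1+C\sqrt r\,\nu=O(N^{0.745})$, and old columns are only padded with zeros. There are at most $3N$ columns, so $\|L^{-1}\|\le N^2$.

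The same argument applies to the rows of $U^{-1}$, using
$$R\begin{pmatrix}1&v^{\mathrm T}\\0&U\end{pmatrix}^{-1}=\begin{pmatrix}1&0\\0&\Pi U^{-1}\end{pmatrix}.$$
This proves the lemma. □
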